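# The largest integral root of a factorial-ratio mirror map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every factorial ratio satisfying Delaygue's integrality criterion, we determine exactly which roots of the mirror map and of the mirror-type maps have integer Taylor coefficients. The result follows from a necessary and sufficient termwise criterion, which also holds in several variables. We deduce the optimal exponents for all fourteen hypergeometric Calabi–Yau equations of order four. We also show that one of the two optimality conjectures of Krattenthaler and Rivoal fails at $N=7$, and we characterize all other $N$ for which either conjecture holds.

## 1. Introduction

### 1.1. Setting

Let $\mathbf e=(e_i)$ and $\mathbf f=(f_j)$ be disjoint nonempty tuples of positive integers with the same sum, and let $M$ be their largest entry. Put
$$
Q(n)=\frac{\prod_i(e_in)!}{\prod_j(f_jn)!},\qquad F(z)=\sum_{n\ge0}Q(n)z^n,\qquad
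\Delta(x)=\sum_i\lfloor e_ix\rfloor-\sum_j\lfloor f_jx\rfloor .
$$
The function $\Delta$ is $1$-periodic and vanishes on $[0,1/M)$. Throughout we assume
$$\Delta\ge1\quad\text{on }[1/M,1).\tag{A}$$
For integral $Q$, this is exactly the condition for the mirror map to be integral [D1]. We speak of the *monotone case* when $\Delta$ is nondecreasing on $[0,1)$.

For a sequence $h$ with $h(0)=0$, set
$$q_h(z)=\exp\Big(\frac1{F(z)}\sum_{n}Q(n)h(n)z^n\Big).$$
Let $H_n=\sum_{k=1}^n1/k$. A *harmonic weight* is a sequence $h(n)=\sum_{L=1}^Mc_LH_{Ln}$ with $c_L\in\mathbb Z$ and $h(1)\ne0$. For such $h$, let $V(h)$ be the largest integer with $q_h^{1/V(h)}\in\mathbb Z[[z]]$. There are two main cases.

* The weight $H_{Ln}$ gives the mirror-type map $q_L$. We write $V_L$ for its exponent.
* The *canonical weight* $\sum e_iH_{e_in}-\sum f_jH_{f_jn}$ gives $q(z)/z$, where $q$ is the canonical coordinate. We write $V$ for its exponent. Here $h(1)=\int_0^1\Delta(x)x^{-2}dx>0$.

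The series $z(q)/q$ formed from the inverse map has the same exponent $V$ [LY].

### 1.2. Known results

Lian and Yau [LY] proved that $p\mid V$ when $Q(n)=(pn)!/n!^p$ and $p$ is an odd prime. The best later results that I know are the following.

1. Krattenthaler and Rivoal [KR1] proved $V_1=Q(1)$ in the monotone case. For $\mathbf f=(1,\dots,1)$ they proved that $Q(1)/\Theta_L$ divides $V_L$, where $\Theta_L$ is the denominator of $H_L$.
2. In [KR2] they found sharper divisors for $Q(n)=((Nn)!/n!^N)^k$. They conjectured that these are optimal for $k=1$, and proved this conditionally.
3. Under (A) alone, Delaygue [D2, Théorème 1] proved that $D_L=\operatorname{lcm}(1,\dots,\lfloor M/L\rfloor)$ divides $V_L$. He deduced that $M\mid V$ if all entries divide $M$, which settles a conjecture of Zhou.
4. Delaygue, Rivoal and Roques [DRR] treated hypergeometric series with rational parameters. In the monotone case their result shows that $\prod_{a_p>0}p^{\lceil a_p/(p-1)\rceil-1}$ divides $V$. Here $a_p$ counts, with multiplicity, the jumps of $\Delta$ in $(0,1)$ whose denominator is divisible by $p$.

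Apart from the special cases in 1 and 2, these results give only divisors of the exponents.

### 1.3. New results

For a prime $p$, define
$$
s(n)=\min\{s\ge1:\Delta(n/p^s)=0\},\qquad
r(n)=h(n)-p^{-s(n)}h\big(\lfloor n/p^{s(n)}\rfloor\big).\tag{1.1}
$$
Thus $s(n)$ is the least $s\ge1$ for which the fractional part $\{n/p^s\}$ is less than $1/M$.

**Theorem 1.** *Let $h$ be any $\mathbb Q_p$-valued sequence with $h(0)=0$. Then*
$$q_h\in\mathbb Z_p[[z]]\iff Q(n)r(n)\in\mathbb Z_p\ \text{ for all }n\neq0 .$$
*The same holds for the factorial ratios in several variables described in §2.*

**Theorem 2 (the exact exponent).** *For every harmonic weight $h$, the number $V(h)$ divides the integer $Q(1)h(1)$. For every prime $p$, with $b=v_p(Q(1)h(1))$,*
$$
v_p(V(h))=\min_{1\le n<p^{2b+M^2}}\ v_p\Bigg(Q(n)\sum_{L=1}^Mc_L\sum_{\substack{1\le k\le Ln\\ p^{s(n)}\nmid k}}\frac1k\Bigg).
$$

This determines $V$ and every $V_L$ unconditionally, under the same hypotheses as Delaygue's theorem. It also gives a closed-form strengthening of that theorem. Put
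$$
\kappa(p^\ell)=\min_{p\nmid a}\Delta(a/p^\ell),\qquad E=\prod_{p^\ell\le M}p^{\kappa(p^\ell)-1},
$$
where the product runs over prime powers with $\ell\ge1$. By (A), $E$ is an integer.

**Theorem 3.** *We have $D_LE\mid V_L$ for $1\le L\le M$. If all entries of $\mathbf e$ and $\mathbf f$ divide $M$, then $ME\mid V$.*

In the monotone case $D_1E=Q(1)$, so this also contains the equality $V_1=Q(1)$ of [KR1].

Next take $Q(n)=(Nn)!/n!^N$ with $N\ge2$. For $\epsilon\in\{0,1\}$, let $W_\epsilon(N)$ be the exponent of the weight $H_{Nn}-\epsilon H_n$. The sequence $W_1$ is the Dwork–Kontsevich sequence. Put
$$
K_\epsilon(N)=N!\prod_{p\le N}p^{\min(2+\xi_p,\ v_p(H_N-\epsilon))},
$$
where $\xi_p=1$ if $p\mid N^2-\epsilon$ or $v_p(H_{p-1})\ge3$, and $\xi_p=0$ otherwise. Following [KR2], we make the single exception $K_0(7)=36$.

Theorems 1 and 2 of [KR2] state that $K_\epsilon(N)\mid W_\epsilon(N)$. Equality is conjectured there, and the value $W_0(7)=36$ is listed in OEIS A131657.

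**Theorem 4.** *(a) $W_0(7)=108$, so the conjecture is false in this case.*

*(b) For $(N,\epsilon)\ne(7,0)$, we have $W_\epsilon(N)=K_\epsilon(N)$ if and only if there is no prime $7\le p\le N$ such that*
$$v_p(H_N-\epsilon)\ge4\quad\text{and}\quad v_p\big((N^2-\epsilon)H_{p-1}\big)\ge4.\tag{1.2}$$

The conditional result of [KR2] assumes that the first inequality never holds. For $\epsilon=0$ that assumption is a conjecture of Boyd [B, CCG]. I do not decide whether (1.2) ever occurs; Theorem 2 gives $W_\epsilon(N)$ in either case.

**Theorem 5.** *For the fourteen hypergeometric Calabi–Yau equations, numbered as in [AESZ], the exponent $V$ is as follows.*

| no. | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $V$ | 10 | 960 | 64 | 180 | 108 | 32 | 64 | 36 | 576 | 960 | 60 | 96 | 2880 | 1728 |

This proves, for example, the values conjectured in [AESZ, Appendix B] for nos. 2, 5, 7, 10, 12 and 14. (The value 64 listed there for no. 8 appears to be a misprint, since it does not divide the first coefficient 2772.) For no. 13, results 3 and 4 above give only the divisors 6 and 24.

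The proof of Theorem 1 follows Dwork's plan [Dw] of combining the Dieudonné–Dwork lemma with congruences for partial sums. The use of $\Delta$ comes from [D1]. The decomposition into indecomposable digit strings adapts an idea of Mellit and Vlasenko [MV]. The new point is to cut base-$p$ expansions only at zeros of $\Delta$. This keeps the full factor $Q(m)$ in the congruences, even when $\Delta$ is not monotone, and makes the problem triangular.

## 2. Proof of Theorem 1

Fix a prime $p$. Write $v=v_p$ and $\mathbb N=\{0,1,2,\dots\}$.

In this section $z=(z_1,\dots,z_d)$, and the $e_i,f_j$ are vectors in $\mathbb N^d$ with $\sum e_i=\sum f_j$. We define $Q$, $\Delta$, $F$, $q_h$, $s$ and $r$ as before, using scalar products and coordinatewise integer parts. Let
$$P=\{x\in[0,1)^d:\ c\cdot x<1\text{ for all entries }c\text{ of }\mathbf e,\mathbf f\}.$$
Then $\Delta$ is $\mathbb Z^d$-periodic and vanishes on $P$. We assume that $\Delta\ge1$ on $[0,1)^d\setminus P$. This is the condition of [D3], and it is (A) when $d=1$. Legendre's formula gives
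$$v(Q(n))=\sum_{\ell\ge1}\Delta(n/p^\ell).\tag{2.1}$$

### Words and blocks

A *word* is a pair $w=(u,t)$ with $t\ge0$ and $u\in\mathbb N^d\cap p^tP$. Its length is $|w|=t$. It acts on $\mathbb N^d$ by $w*m=u+p^tm$.

Let $n=w*m$. For every entry $c$ we have $0\le c\cdot u<p^t$, so
$$\lfloor c\cdot n/p^\ell\rfloor=\lfloor c\cdot m/p^{\ell-t}\rfloor\qquad(\ell\ge t).\tag{2.2}$$
Thus $\Delta(n/p^\ell)$ equals $\Delta(u/p^\ell)$ for $\ell\le t$, and equals $\Delta(m/p^{\ell-t})$ for $\ell\ge t$. In particular,
$$v(Q(w*m))=v(Q(u))+v(Q(m)).\tag{2.3}$$

It also follows that words form a monoid under $(u,t)(u',t')=(u+p^tu',t+t')$. For $0\le\ell\le t$, a factorization $(u,t)=w'w''$ with $|w'|=\ell$ exists exactly when $\Delta(u/p^\ell)=0$, and it is then unique.

A *block* is a word $(u,t)$ with $t\ge1$ and $\Delta(u/p^\ell)\ge1$ for $0<\ell<t$. Every word is uniquely a product of blocks. By (2.1),
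$$v(Q(u))\ge t-1\qquad\text{for every block }(u,t).\tag{2.4}$$

**Lemma 6.** *For a block $B=(u,t)$, put $R_B(m)=Q(B*m)/(Q(u)Q(m))$. Then $R_B(m)\in\mathbb Z_p^\times$ and $R_B(0)=1$. For $j\ge0$,*
$$m\equiv m'\pmod{p^j}\ \Longrightarrow\ R_B(m)\equiv R_B(m')\pmod{p^{j+1}}.$$

*Proof.* Let $N!_p$ be the product of the integers in $[1,N]$ that are prime to $p$. Put
$$Q^*(x)=\prod_i\lfloor e_i\cdot x\rfloor!_p\Big/\prod_j\lfloor f_j\cdot x\rfloor!_p .$$
The unit part of $Q(n)$ is $\prod_{\ell\ge0}Q^*(n/p^\ell)$. Hence (2.2) and (2.3) give
$$R_B(m)=\prod_{\ell=0}^{t-1}\frac{Q^*(u/p^\ell+p^{t-\ell}m)}{Q^*(u/p^\ell)}.$$
For $k\ge1$ we have $(N+ap^k)!_p\equiv N!_p\,((p^k)!_p)^a\pmod{p^k}$. Since $\sum e_i=\sum f_j$, this gives $Q^*(x+p^ka)\equiv Q^*(x)\pmod{p^k}$ for $a\in\mathbb N^d$. Apply this with $k=j+1$, noting that $t-\ell\ge1$. ∎

**Lemma 7.** *There are numbers $\omega(w)\in p^{|w|-1}\mathbb Z_p$, indexed by the words of positive length, such that for every such word $w$ and every $m\in\mathbb N^d$,*
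$$
Q(w*m)\equiv\sum_{w=w'w'',\ |w'|\ge1}\omega(w')\,Q(w''*m)\pmod{p^{|w|}Q(m)\mathbb Z_p}.
$$

*Proof.* Factor $w=B_1\cdots B_k$ into blocks $B_i=(u_i,t_i)$. Then
$$Q(w*m)=Q(m)\prod_{i=1}^kQ(u_i)\,R_{B_i}(B_{i+1}\cdots B_k*m).$$
Define $\eta_{ii}=1$ and
$$
\begin{aligned}
\eta_{ij}&=R_{B_i}(B_{i+1}\cdots B_j*0)-R_{B_i}(B_{i+1}\cdots B_{j-1}*0)\qquad(i<j\le k),\\
\eta_{i,k+1}&=R_{B_i}(B_{i+1}\cdots B_k*m)-R_{B_i}(B_{i+1}\cdots B_k*0).
\end{aligned}
$$
Lemma 6 gives $\eta_{ij}\in p^{j-i}\mathbb Z_p$. For $j\le k$, the number $\eta_{ij}$ depends only on $B_i,\dots,B_j$. The sum $\sum_{j\ge i}\eta_{ij}$ telescopes to $R_{B_i}(B_{i+1}\cdots B_k*m)$. Therefore
$$Q(w*m)=Q(m)\sum_\sigma\prod_{i=1}^kQ(u_i)\,\eta_{i,\sigma(i)},\tag{2.5}$$
where $\sigma$ runs over the maps on $\{1,\dots,k\}$ with $i\le\sigma(i)\le k+1$.

Call $j\in\{1,\dots,k\}$ *closing* for $\sigma$ if $\sigma(i)\le j$ for all $i\le j$. If none of $1,\dots,a$ is closing, then each of these indices lies in an interval $[i,\sigma(i))$ with $i\le a$. In that case $\sum_{i\le a}(\sigma(i)-i)\ge a$.

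By (2.4), a term of (2.5) with no closing index therefore has valuation at least
$$v(Q(m))+\sum_i(t_i-1)+k=v(Q(m))+|w|.$$

Now consider the terms whose first closing index is $j$. This condition involves only $\sigma(1),\dots,\sigma(j)$. So these terms sum to $\omega(B_1\cdots B_j)\,Q(B_{j+1}\cdots B_k*m)$, where
$$\omega(B_1\cdots B_j)=\sum_\sigma\prod_{i=1}^jQ(u_i)\,\eta_{i,\sigma(i)} .$$
The last sum runs over the maps with $i\le\sigma(i)\le j$ that have no closing index below $j$. It depends only on $B_1\cdots B_j$. Its valuation is at least $\sum_{i\le j}(t_i-1)+j-1=|B_1\cdots B_j|-1$. ∎

Let $\phi$ be the substitution $z_i\mapsto z_i^p$. For $m\in\mathbb N^d$ and $t\ge0$, put
$$T_{m,t}=\sum_{|w|=t}\frac{Q(w*m)}{Q(m)}z^{w*m},\qquad Y_{m,t}=T_{m,t}/F.$$
By (2.3), both series have coefficients in $\mathbb Z_p$.

**Lemma 8.** *For $t\ge1$, we have $Y_{m,t}\equiv\phi Y_{m,t-1}\pmod{p^t}$.*

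*Proof.* Put $C_\ell=\sum_{|w|=\ell}\omega(w)z^{w*0}\in p^{\ell-1}\mathbb Z_p[z]$. Summing Lemma 7 over the words of length $t$ gives
$$T_{m,t}\equiv\sum_{\ell=1}^tC_\ell\,\phi^\ell T_{m,t-\ell}\pmod{p^t}.\tag{2.6}$$
As $t'\to\infty$, each coefficient of $T_{0,t'}$ eventually equals that of $F$. Reducing (2.6) for $T_{0,t'}$ modulo $p^t$ and letting $t'\to\infty$, we get
$$F\equiv\sum_{\ell=1}^tC_\ell\,\phi^\ell F\pmod{p^t}.$$

We now use induction on $t$. The earlier cases give $\phi^\ell Y_{m,t-\ell}\equiv\phi Y_{m,t-1}\pmod{p^{t-\ell+1}}$ for $2\le\ell\le t$. For $\ell=1$ this congruence is trivial. Since $p^{\ell-1}$ divides $C_\ell$,
$$
T_{m,t}\equiv\sum_{\ell=1}^tC_\ell\,(\phi^\ell F)(\phi^\ell Y_{m,t-\ell})
\equiv(\phi Y_{m,t-1})\sum_{\ell=1}^tC_\ell\,\phi^\ell F
\equiv F\,\phi Y_{m,t-1}\pmod{p^t}.
$$
Dividing by $F$ finishes the proof. ∎

*Proof of Theorem 1.* The representations $n=w*m$ correspond to the integers $t=|w|\ge0$ with $\Delta(n/p^t)=0$. By (2.2), iterating (1.1) visits exactly these $t$. Hence
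$$h(n)=\sum_{n=w*m,\ m\ne0}p^{-|w|}r(m).$$
Multiplying by $Q(n)z^n/F$ and summing over $n$ gives
$$\log q_h=\sum_{m\ne0}Q(m)r(m)\sum_{t\ge0}p^{-t}Y_{m,t}.$$
These sums converge formally, because $Y_{m,t}$ is divisible by $z^{p^tm}$. Consequently
$$(1-p^{-1}\phi)\log q_h=\sum_{m\ne0}Q(m)r(m)\,U_m,\tag{2.7}$$
where
$$U_m=\frac{z^m}F+\sum_{t\ge1}\frac{Y_{m,t}-\phi Y_{m,t-1}}{p^t}.$$
By Lemma 8, $U_m\in\mathbb Z_p[[z]]$. Moreover $U_m$ is $z^m$ plus terms of higher total degree.

The Dieudonné–Dwork lemma says that, for $G\in\mathbb Q_p[[z]]$ without constant term, $\exp G\in\mathbb Z_p[[z]]$ if and only if $(1-p^{-1}\phi)G\in\mathbb Z_p[[z]]$. See [D2, §2] for one variable and [KR3] for several.

If all $Q(m)r(m)$ lie in $\mathbb Z_p$, then (2.7) is integral. Otherwise choose $m$ of least total degree with $Q(m)r(m)\notin\mathbb Z_p$. The coefficient of $z^m$ in (2.7) is then not in $\mathbb Z_p$. ∎

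## 3. Harmonic weights: proofs of Theorems 2 and 3

From now on $d=1$ and $h$ is a harmonic weight. Put $H_N^*=\sum_{k\le N,\ p\nmid k}1/k$. For real $x\ge0$ set
$$h(x)=\sum_Lc_LH_{\lfloor Lx\rfloor},\qquad h^*(x)=\sum_Lc_LH^*_{\lfloor Lx\rfloor}=h(x)-p^{-1}h(x/p).$$
Note that $h^*(x)\in\mathbb Z_p$.

Given $n\ge1$, write $s=s(n)$ and $n=u+p^sm$ with $0\le u<p^s/M$. Then $h(n/p^s)=h(m)$, so
$$r(n)=\sum_{\ell=0}^{s-1}p^{-\ell}h^*(n/p^\ell)=\sum_Lc_L\sum_{k\le Ln,\ p^s\nmid k}\frac1k.\tag{3.1}$$
Define $\nu(n)=v(Q(n)r(n))$ and $\gamma(n)=v(Q(n))-s+1$. Then
$$\nu(n)\ge\gamma(n)=\sum_{\ell=1}^{s-1}\big(\Delta(n/p^\ell)-1\big)+v(Q(m))\ge0.\tag{3.2}$$
Applying Theorem 1 to $h/a$ for positive integers $a$, we obtain
$$v(V(h))=\min_{n\ge1}\nu(n).\tag{3.3}$$

### Proof of Theorem 2

Since $r(1)=h(1)$, we have $\nu(1)=b$. This proves the divisibility assertion. It remains to bound the least $n$ that attains the minimum in (3.3). We may assume $\nu(n)<b$, since otherwise $n=1$. Put
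$$\rho(n)=p^{s-1}r(n)=\sum_{a=0}^{s-1}p^ah^*(n/p^{s-1-a}),\qquad K=v(\rho(n))+1.$$
Then $\gamma(n)+K\le b$.

Suppose that $n'\ge0$ satisfies
$$\gamma(n')\le\gamma(n),\qquad\rho(n')\equiv\rho(n)\pmod{p^K}.\tag{3.4}$$
Then $n'\neq0$, because $\rho(0)=0$. Also $n'$ attains the minimum, so $n'\ge n$.

*Removing high digits.* By (3.2), at most $\gamma(n)$ indices $\ell>s$ have $\Delta(n/p^\ell)\neq0$. So there is $t$ with $s+K\le t\le s+b$ and $\Delta(n/p^t)=0$. Let $n'=n\bmod p^t$. Then $s(n')=s$, and $\gamma(n')\le\gamma(n)$ by (2.3).

The arguments of $h^*$ in $\rho(n)$ and $\rho(n')$ differ by multiples of $p^{K+1}$. So (3.4) holds, by Lemma 9(a) below. Hence $n=n'<p^{s+b}$.

*Removing low digits.* The vector $(\lfloor Lx\rfloor)_{1\le L\le M}$ takes at most $M^2$ values for $x\in[0,1)$. Suppose that $s-K\ge M^2$. Then this vector takes the same value at $\{n/p^i\}$ and $\{n/p^j\}$ for some $0\le i<j\le s-K$. Put
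$$n'=(n\bmod p^i)+p^i\lfloor n/p^j\rfloor\le n.$$
Then $\lfloor Ln'/p^{i+\ell}\rfloor=\lfloor Ln/p^{j+\ell}\rfloor$ for all $L\le M$ and $\ell\ge0$.

So the sequence $\Delta(n'/p^\ell)$ arises from the sequence $\Delta(n/p^\ell)$ by deleting the terms with $i<\ell\le j$. These terms are all at least $1$. Thus $s(n')=s-(j-i)$ and $\gamma(n')\le\gamma(n)$. The terms of $\rho$ with $a<K$ are unchanged, so (3.4) holds. But $n'\ne n$, a contradiction.

Therefore $s<b+M^2$ and $n<p^{2b+M^2}$. ∎

### Estimates

**Lemma 9.** *Let $N,a\in\mathbb N$ and $k\ge1$.*

*(a) $H^*_{N+ap^k}\equiv H^*_N\pmod{p^k}$ if $p^k\ne2$. For $p=2$ we have $H^*_{N+2a}\equiv H^*_N+a\pmod2$.*

*(b) $H^*_{pa}\equiv a^2H_{p-1}$ modulo $p^3$, and modulo $p^4$ if $p\ge7$.*

*Proof.* (a) If $p^k\neq2$, the inverses of the units modulo $p^k$ cancel in pairs $\pm x$. The second assertion is clear.

(b) For $p=2$, use $1/x\equiv x\pmod 8$ for odd $x$. For odd $p$ and $j\ge0$,
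$$
\sum_{i=1}^{p-1}\frac1{jp+i}=\sum_{i<p/2}\frac{(2j+1)p}{i(p-i)+j(j+1)p^2}
\equiv(2j+1)\Big(H_{p-1}-j(j+1)p^3\sum_{i<p/2}i^{-4}\Big)\pmod{p^4}.
$$
The last sum is divisible by $p$ when $p\ge7$. Now sum over $0\le j<a$. ∎

Call $n\ge1$ *primitive* if $n<p^{s(n)}$. Then $p\nmid n$ and $r(n)=h(n)$. Every $n\ge1$ has exactly one of three types:

* **I:** $n$ is primitive.
* **II:** $n=pm$. Then $s(n)=1$ and $r(n)=h^*(pm)$.
* **III:** $n=u+p^sm$, with $u$ primitive, $s=s(u)=s(n)$ and $m\ge1$.

Put
$$\beta=\lfloor\log_pM\rfloor,\qquad\delta=\min_{n\ge1}v(Q(n)),\qquad g=\min_{u\text{ primitive}}\gamma(u),\qquad\chi=\sum_Lc_LL^2.$$

**Lemma 10.**

*(a) We have $g\ge v(E)$ and $\delta\ge g+\beta$. In the monotone case, $\delta=v(Q(1))$ and $g=\delta-\beta$.*

*(b) If $u$ is primitive, $1\le L\le M$ and $1\le k\le Lu$, then $v(Q(u)/k)\ge\gamma(u)+\lfloor\log_p(M/L)\rfloor$.*

*(c) In types II and III, $\nu(n)\ge\delta$.*

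*(d) In type II, $r(pm)\equiv\chi m^2H_{p-1}$ modulo $p^3$, and modulo $p^4$ if $p\ge7$.*

*(e) In type III, $\nu(n)\ge\delta+\min(\nu(u),\gamma(u)+1)$, provided that $p$ is odd or $\sum c_LL$ is even.*

*Proof.* (a) A primitive $u$ is prime to $p$. So $s(u)>\beta$ and $\Delta(u/p^\ell)\ge\kappa(p^\ell)$ for $1\le\ell\le\beta$. This gives $\gamma(u)\ge v(E)$ and $v(Q(u))\ge g+\beta$. By (2.3), the second bound extends to all $n\ge1$. In the monotone case $v(E)=v(Q(1))-\beta=\gamma(1)$, which forces the stated equalities.

(b) Put $\lambda=\lfloor\log_p(M/L)\rfloor$. Then $k<Lp^s/M\le p^{s-\lambda}$, so $v(k)\le s-1-\lambda$.

Part (c) follows from (3.2), and part (d) from Lemma 9(b).

(e) We have
$$r(n)-h(u)=\sum_{\ell=0}^{s-1}p^{-\ell}\big(h^*(u/p^\ell+p^{s-\ell}m)-h^*(u/p^\ell)\big).\tag{3.5}$$
By Lemma 9(a), the $\ell$-th term lies in $p^{s-2\ell}\mathbb Z_p\subseteq p^{2-s}\mathbb Z_p$. Multiply by $Q(n)$ and use (2.3). ∎

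*Proof of Theorem 3.* For $h(n)=H_{Ln}$, parts (a)–(c) give $\nu(n)\ge v(E)+\lfloor\log_p(M/L)\rfloor=v(ED_L)$ for all $n$. The second assertion follows from $q/z=\prod q_{e_i}^{e_i}/\prod q_{f_j}^{f_j}$, because $M\mid LD_L$ whenever $L\mid M$. ∎

**Lemma 11.** *Let $p>M$.*

*(a) Put $u=\lceil p/M\rceil$. If $\Delta(u/p)=1$ and $h(u/p)$ is a $p$-adic unit, then $p\nmid V(h)$.*

*(b) Suppose that $\Delta(a/p)\ne1$ for all integers $a$. Then $p\mid V(h)$ if and only if $v(h(a))\ge1$ for all integers $1\le a<p/M$.*

*Proof.* (a) We have $u<p$, so $u$ is primitive and $v(Q(u))=1$. Also $h(u)=h^*(u)+h(u/p)/p$ has valuation $-1$. Hence $\nu(u)=0$.

(b) Let $a=n\bmod p$. If $a\ge p/M$, then $\gamma(n)\ge1$. Otherwise $s(n)=1$ and $r(n)=h^*(n)\equiv h(a)\pmod p$. In the second case $Q(a)$ is a unit. Now apply (3.3). ∎

For example, let $Q(n)=((Nn)!/n!^N)^k$ with $k\ge2$, and suppose that $p=N+2\ge5$ is prime. Then $H_{p-2}\equiv1\pmod p$, so (b) gives $p\mid V$. The divisor of $V$ found in [KR2] contains $p$ only if $p\mid k$. Thus, for each $k\ge2$, that divisor fails to be optimal for infinitely many $N$.

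## 4. The conjectures of Krattenthaler and Rivoal

**Proposition 12.** *Let $\mathbf f=(1,\dots,1)$ and $p\le M$. Put*
$$\mu=\min\big\{v(h(1)),\ v(h^*(p)),\ v(h^*(p^2)),\ \dots\big\}.$$
*Then $\delta=v(Q(1))$ and*
$$\delta+\min(\mu,\ \delta-2\beta)\le v(V(h))\le\delta+\mu.$$

*Proof.* On $[0,1)$ we have $\Delta(x)=\sum\lfloor e_ix\rfloor$, so we are in the monotone case. The minimum of $\nu(p^j)$ over $j\ge0$ is $\delta+\mu$.

Suppose that $n$ is not a power of $p$. Its digit sum is then at least $2$. So there are $i,j\ge0$, possibly equal, with $\{n/p^\ell\}\ge\{p^{i-\ell}\}+\{p^{j-\ell}\}$ for all $\ell\ge1$. The function $\Delta^-=\max(\Delta-1,0)$ is nondecreasing and superadditive on $[0,1)$. By (3.2),
$$\nu(n)\ge\sum_{\ell\ge1}\Delta^-(n/p^\ell)\ge2\sum_{\ell\ge1}\Delta^-(p^{-\ell})=2(\delta-\beta).\qquad∎$$

*Proof of Theorem 4.* Here $\Delta(x)=\lfloor N\{x\}\rfloor$, $h(1)=H_N-\epsilon$ and $\chi=N^2-\epsilon$. For $p>N$ and $u=\lceil p/N\rceil$ we have $\Delta(u/p)=h(u/p)=1$. By Lemma 11(a), no prime $p>N$ divides $W_\epsilon(N)$.

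**(a)** We have $7!\,H_7=2^2\cdot3^3\cdot11^2$, so $W_0(7)\mid108$. Theorem 3 gives $4\mid W_0(7)$, since $E=12$. It remains to show that $\nu(n)\ge3$ for $p=3$, where $\delta=2$.

* If $3\mid n$, then $r(n)=H^*_{7n}\equiv0\pmod3$, so $\nu(n)\ge3$.
* If $n\equiv2\pmod3$, then $\Delta(n/3)=4$, so $\gamma(n)\ge3$.
* If $n\equiv4$ or $7\pmod9$, then $\Delta(n/3)=2$ and $\Delta(n/9)\ge3$, so $\gamma(n)\ge3$.
* If $n=1+9m$ with $m\ge1$, then $\gamma(n)=1+v(Q(m))\ge3$.
* Finally, $\nu(1)=3$.

**(b)** By [KR2], $K_\epsilon(N)\mid W_\epsilon(N)$. We compare valuations at each prime $p\le N$. If $v(h(1))\le2$, the valuations agree, because $W_\epsilon(N)\mid N!\,h(1)$.

This settles $p=2$, where $v(h(1))<0$. It also settles $p=3$ and $p=5$, by the following finite check. The recursion $H_N=H_{\lfloor N/p\rfloor}/p+H_N^*$ shows that $v(H_N)\ge0$ forces $v(H_{\lfloor N/p\rfloor})>0$. Proceeding digit by digit, the $n\ge1$ with $v(H_n)>0$ are $2,7,22$ for $p=3$ and $4,20,24$ for $p=5$ (see also [B]). Examining the $N$ with $\lfloor N/p\rfloor$ in these lists, the only positive values of $v(H_N-\epsilon)$ with $N\ge p$ are
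$$
\begin{gathered}
v_3(H_7)=v_3(H_{22})=v_3(H_{66}-1)=v_3(H_{68}-1)=1,\\
v_5(H_{20})=v_5(H_{24})=v_5(H_{21}-1)=v_5(H_{23}-1)=1.
\end{gathered}
$$

Now let $p\ge7$ and $\theta=v(\chi H_{p-1})$. By Wolstenholme's theorem, $\theta\ge2$ and $2+\xi_p=\min(\theta,3)$. By Lemma 10(d),
$$\min(\mu,4)=\min\big(v(h(1)),\theta,4\big).$$
If (1.2) fails, then $\mu=\min(v(h(1)),2+\xi_p)$. The upper bound in Proposition 12 then shows that the valuations agree.

Suppose that (1.2) holds, so that $\mu\ge4$. We claim that $a=\lfloor N/p\rfloor\ge6$. We have $v(H_a)>0$, so $a\le5$ would force $(p,a)=(11,3)$ or $(137,5)$. For these two primes $v(H_{p-1})=2$, since the least prime with $v_p(H_{p-1})\ge3$ is $16843$ [Mc]. Hence $p^2\mid N^2-\epsilon$.

* If $\epsilon=1$, this gives $N\ge p^2-1$, contradicting $a\le5$.
* If $\epsilon=0$, it gives $N=pa$. Then $v(H_N)=v(H_a)-1=0$, contradicting (1.2).

This proves the claim. If $\beta=1$, then $\delta=a\ge6$. If $\beta\ge2$, then $\delta\ge7^{\beta-1}+1\ge2\beta+4$. In both cases Proposition 12 gives
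$$v(W_\epsilon(N))\ge\delta+4>v(K_\epsilon(N)).\qquad∎$$

**Remark.** If $v_p(H_{p-1})\ge5$, then $N=p(p-1)$ satisfies (1.2) with $\epsilon=0$, by Lemma 9(b). So any proof that $W_0(N)=K_0(N)$ for all $N\ne7$ would also prove that $v_p(H_{p-1})\le4$ for every prime $p$.

## 5. Exact exponents of canonical coordinates

In this section $h$ is the canonical weight. Then $\chi=\sum e_i^3-\sum f_j^3$, and $\sum c_LL=\sum e_i^2-\sum f_j^2$ is even. If $J(y)$ denotes the jump of $\Delta$ at $y$, then
$$h(x)=\sum_{0<y\le x}J(y)/y .$$

Let $M'$ be the largest denominator prime to $p$ of a discontinuity of $\Delta$; the denominator $1$ always occurs. Put $\lambda=\lfloor\log_p(M/M')\rfloor$. Then $h(u)$ is a $\mathbb Z_p$-linear combination of the numbers $1/k$ with $k\le M'u$. Lemma 10(a)–(c) therefore gives
$$\nu(u)\ge\gamma(u)+\lambda\quad(u\text{ primitive}),\qquad v(V)\ge g+\lambda.\tag{5.1}$$

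### Proof of Theorem 5

In each of the fourteen cases, $\Delta(x)$ for $0\le x<1$ counts the numbers among $\alpha_1,\alpha_2,1-\alpha_2,1-\alpha_1$ that are at most $x$. All cases are monotone, and
$$h(n)=\sum_{i=1}^2\sum_{k=0}^{n-1}\frac{2k+1}{(k+\alpha_i)(k+1-\alpha_i)}-4H_n.\tag{5.2}$$
If $p$ divides the denominator of $\alpha_i$, the corresponding summands lie in $p^2\mathbb Z_p$.

The data are below. In the column $\mathbf e;\mathbf f$, exponents denote repetition.

| no. | $\mathbf e;\ \mathbf f$ | $\alpha_1,\alpha_2$ | $Q(1)$ | $Q(1)h(1)$ | $\chi$ |
|---|---|---|---|---|---|
| 1 | $5;\ 1^5$ | 1/5, 2/5 | 120 | $2\cdot5\cdot7\cdot11$ | 120 |
| 2 | $10;\ 5,2,1^3$ | 1/10, 3/10 | 15120 | $2^6\cdot3\cdot5\cdot11\cdot17$ | 864 |
| 3 | $2^4;\ 1^8$ | 1/2, 1/2 | 16 | $2^6$ | 24 |
| 4 | $3^2;\ 1^6$ | 1/3, 1/3 | 36 | $2^2\cdot3^2\cdot5$ | 48 |
| 5 | $3,2^2;\ 1^7$ | 1/3, 1/2 | 24 | $2^2\cdot3^3$ | 36 |
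| 6 | $4,2;\ 1^6$ | 1/4, 1/2 | 48 | $2^8$ | 66 |
| 7 | $8;\ 4,1^4$ | 1/8, 3/8 | 1680 | $2^6\cdot13\cdot19$ | 444 |
| 8 | $6;\ 2,1^4$ | 1/6, 1/3 | 360 | $2^2\cdot3^2\cdot7\cdot11$ | 204 |
| 9 | $12,2;\ 6,4,1^4$ | 1/12, 5/12 | 55440 | $2^6\cdot3^2\cdot31\cdot41$ | 1452 |
| 10 | $4^2;\ 2^2,1^4$ | 1/4, 1/4 | 144 | $2^6\cdot3\cdot5$ | 108 |
| 11 | $4,3;\ 2,1^5$ | 1/4, 1/3 | 72 | $2^2\cdot3\cdot5\cdot7$ | 78 |
| 12 | $6,4;\ 3,2^2,1^3$ | 1/6, 1/4 | 720 | $2^{11}\cdot3$ | 234 |
| 13 | $6^2;\ 3^2,2^2,1^2$ | 1/6, 1/6 | 3600 | $2^6\cdot3^2\cdot5\cdot13$ | 360 |
| 14 | $6,2;\ 3,1^5$ | 1/6, 1/2 | 240 | $2^6\cdot3^3$ | 192 |

Recall that $v(V)\le b=v(Q(1)h(1))$.

**Step 1: primes $p>M$ with $b>0$.** In nos. 4, 10 and 11, Lemma 11(b) gives $5\mid V$. In no. 13 with $p=13$, the integer $2$ is primitive, and both $Q(2)$ and $h(2)=4314/385$ are units. So $13\nmid V$.

In every other case, $u=\lceil p/M\rceil$ satisfies $\alpha_1\le u/p<\alpha_2$. Then $\Delta(u/p)=1$ and $h(u/p)=M$, so $p\nmid V$ by Lemma 11(a).

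**Step 2: cases where (5.1) is sharp.** The lower bound in (5.1) is $v(Q(1))-\beta+\lambda$. By the table, it equals $b$ for every odd $p\le M$, except for $p=3$ in nos. 5 and 14. It also equals $b$ for $p=2$ in nos. 1, 5 and 8.

**Step 3: $p=2$ in nos. 4 and 11.** Here $b=2\le\delta$, so only primitive $u\ge3$ need checking. Such a $u$ has at least two nonzero binary digits. Hence $\{u/2^\ell\}\ge1/2$, and so $\Delta(u/2^\ell)\ge2$, for at least two indices $\ell$. Thus $\gamma(u)\ge2$ and $v(V)=2$.

**Step 4: $p=2$ in the other nine cases.** Both $\alpha_i$ have even denominators. We have $\delta=4$ and $g=4-\beta\ge1$.

* In type I, (5.2) gives $h(u)\equiv-4H_u\pmod{4\mathbb Z_2}$. Lemma 10(b) gives $v(Q(u)H_u)\ge4$. So $\nu(u)\ge6$.
* In type III, Lemma 10(e) gives $\nu(n)\ge6$.
* In type II, $r(2m)\equiv\chi m^2\pmod8$.

In nos. 6 and 12 we have $v(\chi)=1$, so $v(V)=\nu(2)=5$. In the remaining seven cases $4\mid\chi$, so $v(V)=b=6$.

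**Step 5: $p=3$ in nos. 5 and 14.** Here $M\in\{3,6\}$, $\delta=1$ and $b=3$. Also $\Delta\ge3$ on $[1/2,1)$. We show that $\nu(n)\ge3$ for all $n$.

*Type II.* Since $3\mid\chi$, we have $r(3m)\equiv\frac32\chi m^2\equiv0\pmod9$.

*Type I.* Let $u\ge2$ be primitive, with $3^{k-1}\le u<3^k$, and put $y=u/3^k$. Then $\Delta(u/3^\ell)\ge1$ for $1\le\ell\le k$. By (5.2),
$$h(u)\equiv4H_{2u}-6H_u\pmod{9\mathbb Z_3}.$$

Suppose first that $y>1/2$, so that $\Delta(y)\ge3$. If $M=6$, then also $\Delta(y/3)=1$. If $M=3$, then either $y\ge2/3$ and $\Delta(y)=4$, or $y<2/3$ and $\Delta(3y)\ge3$. In every case $v(Q(u))\ge k+3$. Since $v(h(u))\ge-k$, we get $\nu(u)\ge3$.

Suppose next that $y<1/2$. Then $k\ge2$, $\lfloor6y\rfloor=2$, and $a=\lfloor18y\rfloor\in\{6,7,8\}$. We obtain
$$3^{k-1}h(u)\equiv4(H_2+3H_a^*)-6H_1=12H^*_a\pmod9.$$
If $a=6$ or $8$, then $3\mid H^*_a$, so $\nu(u)\ge k+(3-k)=3$. If $a=7$, then $\{9y\}\ge1/2$. So $v(Q(u))\ge k+2$, and again $\nu(u)\ge3$.

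*Type III.* By Lemma 10(e), we may assume $\gamma(u)=0$. Define $k$ and $y$ as above, now allowing $u=1$. Then $1/3\le y<1/2$ and $s=k+1$. The terms of (3.5) with $\ell<k$ lie in $3^{3-k}\mathbb Z_3$. For $\ell=k$, Lemma 9 gives
$$h^*(y+3m)-h^*(y)\equiv\tfrac32m^2(c_1+4c_2)\equiv0\pmod9.$$
Indeed, the terms with $L=3$ or $6$ vanish modulo $9$, and $c_1+4c_2$ equals $9$ in no. 5 and $3$ in no. 14. Thus $r(n)-h(u)\in3^{2-k}\mathbb Z_3$. Since $v(Q(n))\ge k+1$ and $\nu(u)\ge3$, we get $\nu(n)\ge3$.

This determines every valuation and gives the values in Theorem 5. ∎

### A non-monotone example

Take the example $\mathbf e=(12)$, $\mathbf f=(4,3,3,2)$ of [D2], for which that paper gives $12\mid V$. We show that $V=72$. Here $Q(1)h(1)=2^3\cdot3^2\cdot5\cdot23\cdot499$. We have $\Delta=1$ on $[1/12,1/6)$ and $\Delta=2$ on $[1/6,1/3)$.

Lemma 11(a) excludes the primes $23$ and $499$. For $p=5$, the primitive integer $4$ has $v(Q(4))=2$ and $v(h(4))=-2$, so $5\nmid V$.

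For $p=2$ and $p=3$ we have $\delta\ge\beta=b$, so only primitive $u$ need checking.

* For $p=2$, we have $\lambda=2$ and $u/2^{s-2}\in[1/6,1/3)$. So $\gamma(u)\ge1$, and $\nu(u)\ge3$ by (5.1).
* For $p=3$, we have $M'=2$, $\lambda=1$ and $x=u/3^{s-1}\in[1/12,1/4)$. If $x\ge1/6$, then $\gamma(u)\ge1$. If $x<1/6$, then $M'u<3^{s-2}$, so $v(h(u))\ge3-s$. In both cases $\nu(u)\ge2$.
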